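\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\arxiv}[1]{\href{https://arxiv.org/abs/#1}{arXiv:\nolinkurl{#1}}}
\numberwithin{equation}{section}

\title{The Exact Threshold for Complete Pairs in Tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A complete pair in a tournament consists of disjoint vertex sets \(A,B\)
with every arc between them directed from \(A\) to \(B\). We determine all
\((a,b)\) for which every tournament of sufficiently large dichromatic number
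has a complete pair with \(\chi(A)\geq a\) and \(\chi(B)\geq b\): this happens
exactly when \(\min\{a,b\}\leq2\) or \(a=b=3\). In particular, the
complete-pair conjecture of Nguyen, Scott, and Seymour is true at threshold
three and false at threshold four. The counterexamples have clique number two
and are built from a tower of expanding graph lifts. We also construct graphs
of arbitrarily large girth and chromatic number in which any two
five-chromatic subgraphs are joined by an edge. The question of El-Zahar and
Erd\H{o}s, recently answered negatively at threshold seven by Liu and Meng,
is thereby decided at every threshold except four.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

We consider only finite tournaments and finite simple graphs. The
\emph{dichromatic number} \(\chi(T)\) of a tournament \(T\) is the least number
of colors in a vertex coloring with no monochromatic cyclic triangle. For
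\(X\subseteq V(T)\), we abbreviate \(\chi(T[X])\) to \(\chi(X)\). For a graph
\(G\) and \(X\subseteq V(G)\), we write \(\chi_G(X)\) for the chromatic number
of \(G[X]\). Disjoint sets \(A,B\subseteq V(T)\) form a \emph{complete pair},
written \(A\to B\), if no arc goes from \(B\) to \(A\). Disjoint vertex sets of
a graph are \emph{anticomplete} if no edge joins them.

Given an order of \(V(T)\), the \emph{backedge graph} \(G\) joins two vertices
when the arc between them points to the earlier one. Every ordered graph arises
in this way from a unique tournament, and
\begin{equation}
\label{eq:backedge}
\chi(T)\leq\chi(G)\leq\omega(G)\,\chi(T);
\end{equation}
see~\cite[4.1]{NSS}. The \emph{clique number} \(\omega(T)\) is the least value
of \(\omega(G)\) over all orders~\cite{AACL}.

Nguyen, Scott, and Seymour organized their survey of tournament coloring around
the following statement.

\begin{conjecture}[{\cite{NSSElZahar}; \cite[1.2]{NSS}}]
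\label{conjecture:complete}
For every \(c\), every tournament of sufficiently large dichromatic number has
a complete pair \(A\to B\) with \(\chi(A),\chi(B)\geq c\).
\end{conjecture}

We call \(c\) the \emph{threshold}. Threshold two follows from the work of
Berger et al.~\cite{Berger} on heroes. Harutyunyan, Le, Thomass\'e, and
Wu~\cite{HLTW} obtained a complete pair in which \(A\) is a single vertex and
\(\chi(B)\) is arbitrarily large. Nguyen, Scott, and Seymour~\cite[1.3]{NSS}
replaced the single vertex by a cyclic triangle.

The difficulty lies in tournaments of small clique number. Crew, Fan, Koerts,
Moore, and Spirkl~\cite{Crew} proved that large clique number forces a large
member of one of two recursive families, and both families contain the required
complete pairs. Tournaments of clique number two can nevertheless have
unbounded dichromatic number. Chen and Wang~\cite{ChenWang} found such examples
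among poset tournaments, with backedge graphs of any prescribed girth. Chen,
van der Holst, and Wang~\cite{CHW} later used triangle-free backedge graphs to
refute a variant of Conjecture~\ref{conjecture:complete} in which \(A\) and
\(B\) must lie in prescribed parts.

The conjecture has an older counterpart for graphs.

\begin{question}[El-Zahar and Erd\H{o}s~\cite{ElZaharErdos}]
\label{question:anticomplete}
Given \(c\), does every graph of bounded clique number and sufficiently large
chromatic number contain two anticomplete sets, each of chromatic number at
least \(c\)?
\end{question}

El-Zahar and Erd\H{o}s gave a positive answer for \(c=3\). As statements about
all \(c\), Conjecture~\ref{conjecture:complete} and a positive answer to
Question~\ref{question:anticomplete} are equivalent, by results of Nguyen,
Scott, and Seymour~\cite{NSS} and Klingelhoefer and Newman~\cite{KN}. Liu and
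Meng~\cite{LiuMeng} recently answered the question negatively for \(c=7\), with
graphs of arbitrarily large girth. Hence
Conjecture~\ref{conjecture:complete} fails for large \(c\). The equivalence does
not preserve thresholds, and it leaves open which complete pairs are forced.
Our main theorem identifies all of them.

\begin{theorem}
\label{thm:main}
For positive integers \(a\) and \(b\), the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every tournament of sufficiently large dichromatic number has a complete
pair \(A\to B\) with \(\chi(A)\geq a\) and \(\chi(B)\geq b\).
\item Statement \textup{(i)} holds for tournaments of clique number two.
\item Either \(\min\{a,b\}\leq2\) or \(a=b=3\).
\end{enumerate}
In particular, Conjecture~\ref{conjecture:complete} holds at threshold \(c\) if
and only if \(c\leq3\).
\end{theorem}

Threshold three is a consequence of the next result, in which one side is
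arbitrarily large but the direction of the pair is not prescribed.

\begin{theorem}
\label{thm:positive}
For every \(c\), every tournament of sufficiently large dichromatic number has
disjoint sets \(A,B\) with \(\chi(A)\geq3\) and \(\chi(B)\geq c\) such that
\(A\to B\) or \(B\to A\).
\end{theorem}

Both directions are needed, already for \(c=4\).

\begin{theorem}
\label{thm:negative}
For every \(m\geq2\), there is a tournament \(T\) with \(\omega(T)=2\) and
\(\chi(T)\geq m\) in which every complete pair \(A\to B\) satisfies
\(\chi(A)\leq2\) or \(\chi(B)\leq3\).
\end{theorem}

The parameters of this construction also give a short random construction for
graphs.

\begin{theorem}
\label{thm:graphs}
For all \(k\geq3\) and \(g\geq5\), there is a graph \(G\) of girth at least
\(g\) and chromatic number \(k\) such that, of any two anticomplete sets, one is
four-colorable. Moreover, \(G\) is a backedge graph of a tournament in which
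every complete pair has a three-colorable side.
\end{theorem}

Thus Question~\ref{question:anticomplete} has a negative answer for every
\(c\geq5\). We have not been able to decide the one remaining case, \(c=4\).

Section~\ref{sec:positive} proves Theorem~\ref{thm:positive} by comparing
shortest odd cycles in four intervals of a vertex order.
Section~\ref{sec:lifts} constructs expanding lifts in which all small sets
become bipartite. Section~\ref{sec:negative} uses them to prove
Theorem~\ref{thm:negative} and then deduces Theorem~\ref{thm:main}.
Section~\ref{sec:graphs} proves Theorem~\ref{thm:graphs}.

\section{Complete pairs at threshold three}
\label{sec:positive}

Call an arc \(u\to v\) \emph{heavy} if there is a cyclic triangle \(C\) with
\(\{v\}\to C\to\{u\}\). We then also call the pair \(uv\) heavy, and call \(C\)
a \emph{witness} for it. In any two-coloring of \(C\cup\{u,v\}\), both colors
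occur on \(C\), so \(u\) and \(v\) have different colors. This gives the
following observation.
\begin{enumerate}[label=(\(*\))]
\item If \(A\) contains an odd cycle of heavy pairs and a witness for each of
these pairs, then \(\chi(A)\geq3\).
\end{enumerate}
The cycle in \((*)\) need not be directed. A \emph{diamond} consists of distinct
vertices \(x,y\) and disjoint sets \(P,Q\) avoiding them, with
\(\{x\}\to P\to\{y\}\to Q\to\{x\}\). We use three results of Nguyen, Scott, and
Seymour.

\begin{theorem}[{\cite[2.14, 3.1, and 3.2]{NSS}}]
\label{thm:NSS}
The following statements hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every nontransitive tournament \(H\) and every \(c\), there is \(d\)
such that every tournament either has a complete pair \(A\to B\) with \(A\)
inducing \(H\) and \(\chi(B)\geq c\), or can be partitioned into at most \(d\)
sets containing no copy of \(H\).
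\item For every \(s\), there is \(p\) such that every tournament with no diamond
satisfying \(\chi(P),\chi(Q)\geq s\) has a backedge graph \(G\) with
\(\chi(N_G(v))\leq p\) for every vertex \(v\).
\item There is \(q\) such that every tournament of dichromatic number at least
\(q\) has a heavy arc.
\end{enumerate}
\end{theorem}

The next lemma will turn a small dominating set into a short odd cycle. Its
covering hypothesis is essentially a wide coloring in the sense of Simonyi and
Tardos~\cite{SimonyiTardos}.

\begin{lemma}
\label{lem:wide}
Let \(r,s\) be positive integers, and let \(F\) be a graph with no two
anticomplete sets of chromatic number at least \(s\). Suppose that
\(V(F)=U_1\cup\cdots\cup U_m\) and that, for every \(t\), the vertices within
distance \(r\) of \(U_t\) induce a bipartite graph. Then
\(\chi(F)\leq2s+2m/r\).
\end{lemma}

\begin{proof}
We may assume that \(\chi(F)\geq s\). For \(0\leq\rho\leq r\) and
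\(0\leq t\leq m\), let \(Z(\rho,t)\) be the set of vertices within distance
\(\rho\) of \(U_1\cup\cdots\cup U_t\). Let \(t_\rho\) be the least \(t\) with
\(\chi_F(Z(\rho,t))\geq s\). Since \(m\geq t_0\geq\cdots\geq t_r\geq1\), some
\(\rho<r\) satisfies \(t_\rho-t_{\rho+1}\leq m/r\).

Put \(Z=Z(\rho+1,t_\rho)\). This set is the union of
\(Z(\rho+1,t_{\rho+1}-1)\) and \(t_\rho-t_{\rho+1}+1\) sets inducing bipartite
graphs. Hence \(\chi_F(Z)\leq s+1+2m/r\). Its complement is anticomplete to
\(Z(\rho,t_\rho)\), and so has chromatic number at most \(s-1\).
\end{proof}

The use of heavy arcs and of a partition into intervals in the following proof
comes from the proofs of the equivalence in~\cite{KN,NSS}. A shortest odd cycle
is also the tool behind the case \(c=3\) for graphs~\cite{ElZaharErdos}. Here the
cycle must in addition lie entirely on one side of \(B\), and this requires the
comparison of four intervals.

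\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Assume that \(c\geq3\), and call a pair \(A,B\) as in the theorem \emph{good}.
Let \(T\) have no good pair. We bound \(\chi(T)\) in terms of \(c\).

Apply Theorem~\ref{thm:NSS}(i) to each tournament \(H\) on at most twelve
vertices with \(\chi(H)\geq3\), and take the common refinement of the resulting
partitions. The number of parts is bounded in terms of \(c\), and it suffices to
treat each part separately. We may therefore assume that every subtournament on
at most twelve vertices is two-colorable. By \((*)\), no three vertices are
pairwise joined by heavy arcs.

Let \(q\geq2\) be given by Theorem~\ref{thm:NSS}(iii). Suppose that
\(\{x\}\to P\to\{y\}\to Q\to\{x\}\) is a diamond with
\(\chi(P),\chi(Q)\geq2q\). For each \(v\in P\), either the out-neighbors or the
in-neighbors of \(v\) in \(Q\) contain a cyclic triangle. In the first case
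\(xv\) is heavy, and in the second \(vy\) is heavy. Thus one of \(x,y\) is joined
by heavy arcs to all vertices of a set \(P'\subseteq P\) with
\(\chi(P')\geq q\). A heavy arc in \(P'\) now gives a contradiction. By
Theorem~\ref{thm:NSS}(ii), we can fix an order whose backedge graph \(G\)
satisfies \(\chi(N_G(v))\leq p\) for all \(v\), where \(p\) is an absolute
constant.

Divide the order greedily into intervals, called \emph{cells}, each of
dichromatic number exactly \(2p+2\), except that the last may have smaller
dichromatic number. Let \(F\) be the spanning subgraph of \(G\) formed by the
edges whose ends are separated by at least one other cell. If \(uv\in E(F)\),
deleting \(N_G(u)\cup N_G(v)\) from such a cell leaves a cyclic triangle. Hence
every edge of \(F\) is heavy and has a witness lying between its ends. In
particular, \(F\) is triangle-free. Note also that the union of two consecutive
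cells is independent in \(F\).

For every \(X\subseteq V(T)\), we have
\begin{equation}
\label{eq:compare}
\tfrac12\chi_F(X)\leq\chi(X)\leq(4p+4)\chi_F(X).
\end{equation}
For the first inequality, no vertex of a transitive set has both an earlier and
a later \(F\)-neighbor in that set, since the three vertices would form a
triangle of \(F\). So transitive sets are bipartite in \(F\). For the second,
split an independent set of \(F\) according to the parity of the cells. In each
half, all arcs between distinct cells point forward, so each half has
dichromatic number at most \(2p+2\).

We next show that \(F\) has no anticomplete sets \(A,B\) with
\(\chi_F(A),\chi_F(B)\geq4c\). Suppose otherwise, and let \(W_t\) be the union
of the first \(t\) cells. Choose \(t\) least such that \(A\cap W_t\) or
\(B\cap W_t\) has chromatic number at least \(2c\) in \(F\); say the former
does. Then \(\chi_F(B\cap W_{t+1})\leq(2c-1)+1\), so
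\(\chi_F(B\setminus W_{t+1})\geq2c\). Any backedge between \(A\cap W_t\) and
\(B\setminus W_{t+1}\) would belong to \(F\). These sets therefore form a
complete pair, which is good by \eqref{eq:compare}. This is a contradiction.

Put \(M=10c+40\). By \eqref{eq:compare}, it remains to prove that
\(\chi(F)<4M\), so suppose not. Let \(X_1\) be the shortest initial union of
cells with \(\chi_F(X_1)\geq M\). Together with the following cell, it has
chromatic number at most \((M-1)+1\) in \(F\). Remove both and repeat. We obtain
intervals \(X_1,X_2,X_3,X_4\), in this order and separated from one another by
cells, with \(\chi_F(X_i)\geq M\) for each \(i\).

Consider the cyclic list of ordered pairs
\begin{equation}
\label{eq:list}
(3,4),\qquad(4,2),\qquad(2,1),\qquad(1,3).
\end{equation}
Each pair \((j,i)\) is followed by a pair \((i,h)\) in which \(h\) is either
smaller than both \(i\) and \(j\) or larger than both. Choose \((j,i)\) in
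\eqref{eq:list}, a vertex \(u\in X_j\), and an odd cycle \(C\) of
\(F[X_i\cup\{u\}]\), so that the length \(\ell\) of \(C\) is as small as
possible. The cycle need not contain \(u\), so a choice exists. Let \((i,h)\) be
the next pair in the list.

Form \(A\) from \(V(C)\) by adding, for each edge of \(C\), a witness between
its ends. Then \(\chi(A)\geq3\) by \((*)\), and \(|A|\leq4\ell\). At most seven
vertices of \(A\) lie outside \(X_i\), namely \(u\) and the vertices of two
witnesses. Moreover, \(A\) lies in the smallest interval containing
\(X_i\cup X_j\). Thus \(X_h\) lies entirely before or entirely after \(A\), with
a cell in between, and every backedge between \(A\) and \(X_h\) belongs to
\(F\).

Let \(B\) consist of the vertices of \(X_h\) with no \(F\)-neighbor in \(A\).
Then \(A\to B\) or \(B\to A\). Hence \(\chi(B)<c\), and \(\chi_F(B)\leq2c\).
For \(a\in A\), the set \(U_a=N_F(a)\cap X_h\) is independent in \(F\). Putting
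\(Y=\bigcup_{a\in A\cap X_i}U_a\), we obtain
\begin{equation}
\label{eq:dominated}
\chi_F(Y)\geq M-2c-7=8c+33.
\end{equation}
Since \(\chi_F(Y)\leq4\ell\), this gives \(\ell\geq11\). Put
\(r=(\ell-5)/2\), so that \(r\geq\ell/4\).

For \(a\in A\cap X_i\), the graph \(F[X_h\cup\{a\}]\) has no odd cycle of length
at most \(\ell-2=2(r+1)+1\), because \((i,h)\) occurs in \eqref{eq:list}. Its
ball of radius \(r+1\) about \(a\) is therefore bipartite. This ball contains
every vertex within distance \(r\) of \(U_a\) in \(F[Y]\).
Lemma~\ref{lem:wide}, applied to \(F[Y]\) with \(s=4c\) and at most
\(4\ell\leq16r\) covering sets, gives \(\chi_F(Y)\leq8c+32\). This contradicts
\eqref{eq:dominated}.
\end{proof}

\section{Layered expanders and their lifts}
\label{sec:lifts}

A \emph{signing} of a graph \(Q\) is a map \(s:E(Q)\to\{1,-1\}\). The
corresponding \emph{two-lift} has vertex set \(V(Q)\times\{1,-1\}\), with
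\((u,\alpha)\) adjacent to \((v,\beta)\) when \(uv\in E(Q)\) and
\(\alpha\beta=s(uv)\). A \emph{lift} will mean the result of a sequence of
two-lifts. Its projection onto \(Q\) is a homomorphism whose fibers all have the
same size. Matrix norms below are operator norms.

\begin{theorem}[Bilu and Linial~{\cite[Theorem~3.1]{BiluLinial}}]
\label{thm:BL}
Every graph of maximum degree at most \(d\), where \(d\geq2\), has a signing
whose signed adjacency matrix has norm \(O\bigl(\sqrt{d\log^3d}\bigr)\).
\end{theorem}

For the rest of the paper, fix \(k\geq3\) and a power of two \(K>k^{30}\) so
large that the bound in Theorem~\ref{thm:BL} is at most \(d^{3/5}\) whenever
\(d\geq K\). A \emph{type} is a pair \((i,j)\) with \(1\leq i<j\leq k\). Order
the types by increasing \(j\) and, for equal \(j\), by decreasing \(i\):
\[
(1,2)\prec(2,3)\prec(1,3)\prec(3,4)\prec(2,4)\prec(1,4)\prec\cdots\prec(1,k).
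\]
Thus \((i,j)\) is the largest type with both entries in \(\{i,\ldots,j\}\). Its
successor is \((i-1,j)\) if \(i\geq2\), and is \((j,j+1)\) if \(i=1\) and
\(j<k\). Put \(d_{12}=K\), and put \(d_f=d_e^{45}\) when \(f\) is the successor
of \(e\). In particular,
\begin{equation}
\label{eq:gap}
d_e^{-5}\geq d_f^{-1/3}\qquad\text{whenever }e\prec f.
\end{equation}

\begin{definition}
A \emph{layered graph} has its vertices partitioned into independent sets
\(V_1,\ldots,V_k\), the \emph{layers}, of a common size \(n\). An edge between
\(V_i\) and \(V_j\), with \(i<j\), has type \((i,j)\). The \emph{density} of a
vertex set \(X\) is \(|X|/n\). A type \((i,j)\) is \emph{thick} for a set \(S\)
if both \(S\cap V_i\) and \(S\cap V_j\) have density at least \(d_{ij}^{-5}\).
A set with no thick type is \emph{thin}.

A layered graph is a \emph{\(t\)-frame} if, for each type \(e\), the edges of
type \(e\) form a \(d_e\)-regular bipartite graph whose \(n\times n\)
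biadjacency matrix \(M_e\) satisfies
\[
\Bigl\|M_e-\frac{d_e}{n}J\Bigr\|\leq t\,d_e^{3/5},
\]
where \(J\) is the all-ones matrix.
\end{definition}

\begin{lemma}
\label{lem:mixing}
In a \(k^2\)-frame, any sets \(X\subseteq V_i\) and \(Y\subseteq V_j\), with
\(i<j\), of density at least \(d_{ij}^{-1/3}\) are joined by an edge.
\end{lemma}

\begin{proof}
Let \(d=d_{ij}\), and let \(\alpha,\beta\) be the two densities. If there is no
edge, then
\[
d\alpha\beta n
=\Bigl|\mathbf1_X^{\mathsf T}\Bigl(M_{ij}-\frac dnJ\Bigr)\mathbf1_Y\Bigr|
\leq k^2d^{3/5}n\sqrt{\alpha\beta}.
\]
Hence \(\sqrt{\alpha\beta}\leq k^2d^{-2/5}<d^{-1/3}\), as \(d>k^{30}\). This is
a contradiction.
\end{proof}

We recall how a two-lift acts on norms. Let a bipartite graph have
\(n\times n\) biadjacency matrix \(M\), let \(M^s\) be its signed version, and
let \(\widetilde M\) be the biadjacency matrix of the two-lift. Decompose vectors
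into parts that are even and odd on the fibers. This orthogonal change of basis
turns \(\widetilde M-\frac d{2n}J\) into a block diagonal matrix with blocks
\(M-\frac dnJ\) and \(M^s\). Thus, for every real \(d\),
\begin{equation}
\label{eq:lift}
\Bigl\|\widetilde M-\frac d{2n}J\Bigr\|
=\max\Bigl\{\Bigl\|M-\frac dnJ\Bigr\|,\ \|M^s\|\Bigr\}.
\end{equation}
Taking \(d=0\) and using \(\|M^s\|\leq\|M\|\) gives
\(\|\widetilde M\|=\|M\|\).

There is a \(1\)-frame with layers of size \(n\) for every power of two
\(n\geq d_{1k}\). Indeed, for each type \(e\), start with the complete bipartite
graph having \(d_e\) vertices on each side. Take two-lifts given by
Theorem~\ref{thm:BL} until the sides have size \(n\), and identify them with the
appropriate layers. The norm bound follows from \eqref{eq:lift}.

A lift of a layered graph is layered by the preimages of the layers. The next
lemma makes all thin sets bipartite at once. Gir\~ao et al.~\cite{Girao} and
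Chen, van der Holst, and Wang~\cite{CHW} controlled prescribed families of
vertex sets by Kneser-type constructions, in which the chromatic number is large
for topological reasons. We use lifts because expansion has to be retained.

\begin{lemma}
\label{lem:bipartize}
Every \(t\)-frame \(Q\) has a lift that is a \((t+2)\)-frame and in which the
preimage of every thin set of \(Q\) induces a bipartite graph.
\end{lemma}

\begin{proof}
Let \(S\) be thin in \(Q\), and let \(e=(i,j)\) be a type. One of
\(S\cap V_i\) and \(S\cap V_j\) has density below \(d_e^{-5}\), and the other
has density at most one. So the submatrix of \(M_e\) indexed by these sets has
norm at most
\[
t\,d_e^{3/5}+d_e\cdot d_e^{-5/2}\leq(t+1)d_e^{3/5}.
\]
Two-lifts preserve the norm of a biadjacency matrix. Hence the same bound holds
for the edges of type \(e\) inside the preimage of \(S\) in any lift of \(Q\).

List the thin sets of \(Q\), and perform one two-lift for each in turn. When
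\(S\) is considered, give sign \(-1\) to every edge of the current graph with
both ends in the preimage of \(S\). For each type \(e\) separately, sign the
remaining edges of type \(e\) by Theorem~\ref{thm:BL}. By the triangle
inequality, the whole signed matrix of type \(e\) has norm at most
\((t+2)d_e^{3/5}\). By \eqref{eq:lift}, every graph in the sequence is a
\((t+2)\)-frame. After the step for \(S\), the new coordinate properly
two-colors the preimage of \(S\), and this coloring pulls back to all later
lifts.
\end{proof}

\section{Counterexamples of clique number two}
\label{sec:negative}

We shall obtain a different bipartition at each level of a tower of lifts. A
third color suffices to pass from one bipartition to the next.

\begin{lemma}
\label{lem:glue}
Let \(H\) be a bipartite graph, let \(Z\subseteq V(H)\), and let \(Z'\) be the
set of vertices within distance three of \(Z\). Let
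\(\varphi:Z'\to\{1,2,3\}\) be a proper coloring of \(H[Z']\) that uses color
\(3\) only on \(Z\). Then \(H\) has a proper coloring with colors \(1,2,3\) that
agrees with \(\varphi\) on \(Z\) and uses color \(3\) only on \(Z'\).
\end{lemma}

\begin{proof}
Let \(L_r\) be the set of vertices at distance exactly \(r\) from \(Z\), and let
\(\varepsilon:V(H)\to\{1,2\}\) be a proper coloring. Put
\[
I=\{v\in L_2\cup L_3:\varphi(v)=1\text{ and }\varepsilon(v)=2\}.
\]
Give \(I\) color \(3\). Use \(\varphi\) on the rest of \(Z\cup L_1\cup L_2\),
and \(\varepsilon\) on all other vertices. The set \(I\) is independent and has
no neighbor in \(Z\), so no edge meeting \(I\) is monochromatic. Any other
monochromatic edge joins some \(u\in L_2\setminus I\) to some
\(v\in L_3\setminus I\), with \(\varphi(u)=\varepsilon(v)\). If this common
value is \(1\), then \(\varepsilon(u)=2\) and \(u\in I\). If it is \(2\), then
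\(\varphi(v)=1\) and \(v\in I\). Both cases are impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
Take \(k=2m\), and let \(Q_*\) be a \(1\)-frame with layers of size at least
\(d_{1k}^6\). We define a frame \(Q_e\) for each type \(e\), in decreasing order
of types. Obtain \(Q_{1k}\) from \(Q_*\) by Lemma~\ref{lem:bipartize}. When
\(f\) is the successor of \(e\), obtain \(Q_e\) from \(Q_f\) by the same lemma.
There are \(\binom k2\) steps, so each \(Q_e\) is a \(k^2\)-frame. Let \(n_e\)
be the size of its layers.

Let \(V=V(Q_{12})\), with layers \(V_1,\ldots,V_k\), and let
\(\pi_e:V\to V(Q_e)\) be the projection. For \(X\subseteq V\), put
\(\delta_e(X)=|\pi_e(X)|/n_e\). Since the fibers of each projection have equal
size,
\begin{equation}
\label{eq:monotone}
\delta_e(X)\leq\delta_f(X)\qquad\text{whenever }e\preceq f.
\end{equation}

Define a layered graph \(G\) on \(V\) by reading each type in its own frame. For
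\(i<j\), join \(u\in V_i\) to \(v\in V_j\) exactly when \(\pi_{ij}(u)\) and
\(\pi_{ij}(v)\) are adjacent in \(Q_{ij}\). This graph has three properties.
\begin{enumerate}[label=(G\arabic*)]
\item If \(e\preceq f\), then \(\pi_f\) maps every edge of \(G\) of type \(e\)
to an edge of \(Q_f\) of type \(e\).
\item If \(X\subseteq V_i\) and \(Y\subseteq V_j\), with \(i<j\), satisfy
\(\delta_{ij}(X),\delta_{ij}(Y)\geq d_{ij}^{-1/3}\), then an edge of \(G\) joins
them.
\item Let \(f\) be the successor of \((i,j)\). If
\(X\subseteq V_i\cup\cdots\cup V_j\) and \(\pi_f(X)\) is thin in \(Q_f\), then
\(G[X]\) is bipartite.
\end{enumerate}
Property (G1) holds because projections are homomorphisms, and (G2) follows from
Lemma~\ref{lem:mixing}. For (G3), every edge of \(G[X]\) has type at most
\((i,j)\). By (G1), \(\pi_{ij}\) maps \(G[X]\) homomorphically into the preimage
of \(\pi_f(X)\) in \(Q_{ij}\), which is bipartite.

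A set with at most one vertex in each layer is thin in \(Q_*\). Hence \(Q_{1k}\)
is triangle-free, and by (G1) so is \(G\). In any assignment of \(k-1\) colors to
\(V\), some color occupies at least a \(1/k\) fraction of two different layers.
By \eqref{eq:monotone} and (G2), it contains an edge. So \(\chi(G)\geq k\).

Order \(V\) by listing \(V_1,\ldots,V_k\) in turn, and let \(T\) be the
tournament with backedge graph \(G\). By \eqref{eq:backedge},
\(\chi(T)\geq m\geq2\), and therefore \(\omega(T)=2\). Let \(A\to B\) with
\(\chi(A)\geq3\). We prove that \(\chi_G(B)\leq3\), which suffices by
\eqref{eq:backedge}.

The graph \(G[A]\) contains an odd cycle, with vertex set \(C\), say. Let
\(V_y\) be the last layer meeting \(C\), so \(y\geq2\), and choose
\(a\in C\cap V_y\). Put
\[
B_0=B\cap(V_1\cup\cdots\cup V_{y-1}),\qquad
B_j=B\cap V_j\quad(y\leq j\leq k).
\]
Since \(A\to B\), we have \(B_0\subseteq N_G(a)\), while \(B_j\) is anticomplete
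to \(C\) for \(j>y\). In particular, \(B_0\) is independent. If \(y=k\), then
\(G[B]\) is bipartite, so assume that \(y<k\).

We first show that the later parts of \(B\) have small projections. For
\(y<j\leq k\), put \(D_j=d_{yj}\) and \(f_j=(y-1,j)\). Thus \(f_j\) is the
successor of \((y,j)\), and \(d_{f_j}=D_j^{45}\). By (G3) for the type
\((1,y)\), the projection of \(C\) to \(Q_{y,y+1}\) has a thick type \((h,i)\),
where \(h<i\leq y\). For \(j>y\), we have
\((h,i)\prec(y,y+1)\prec(h,j)\), so \eqref{eq:monotone} and \eqref{eq:gap} give
\[
\delta_{hj}(C\cap V_h)\geq d_{hi}^{-5}\geq d_{hj}^{-1/3}.
\]
By (G2), \(\delta_{hj}(B_j)<d_{hj}^{-1/3}\). As \(f_j\preceq(h,j)\), it follows
that
\begin{equation}
\label{eq:small}
\delta_{f_j}(B_j)\leq D_j^{-15}\qquad(y<j\leq k).
\end{equation}

Next we cover the edges of \(G[B\setminus B_0]\) by a sequence of bipartite
regions. Let \(G_j=G[V_y\cup\cdots\cup V_j]\), and let \(N_j^r(X)\) be the set
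of vertices within distance \(r\) of \(X\) in \(G_j\). Let \(W_{k+1}\) be the
set of vertices of \(G_k\) with a neighbor in \(B_0\). For
\(j=k,k-1,\ldots,y+1\), define
\[
Z_j=\bigl(W_{j+1}\cap V(G_j)\bigr)\cup N_j^1(B_j),
\qquad W_j=N_j^3(Z_j).
\]
We claim that
\begin{equation}
\label{eq:regions}
\delta_{f_j}(W_{j+1})\leq D_j^{-15}
\quad\text{and}\quad
\delta_{f_j}(W_j)<D_j^{-5}\qquad(y<j\leq k).
\end{equation}
Every vertex of \(W_{k+1}\) is the end of a two-edge walk from \(a\) in \(G\).
By (G1) and \eqref{eq:monotone},
\[
\delta_{f_k}(W_{k+1})\leq\delta_{1k}(W_{k+1})
\leq\frac{(kd_{1k})^2}{d_{1k}^6}\leq d_{1k}^{-2}\leq D_k^{-15}.
\]
This is the first inequality for \(j=k\). Suppose that the first inequality
holds for some \(j\). Every type \(e\) occurring in \(G_j\) has
\(d_e\leq D_j\) and \(e\prec f_j\). By (G1), replacing a set \(X\) by
\(N_j^1(X)\) multiplies \(\delta_{f_j}(X)\) by at most
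\(1+(k-1)D_j\leq D_j^2\). The set \(W_j\) is covered after four such steps from
\((W_{j+1}\cap V(G_j))\cup B_j\). Hence \eqref{eq:small} gives
\[
\delta_{f_j}(W_j)\leq D_j^8\cdot2D_j^{-15}<D_j^{-5}.
\]
If \(j-1>y\), this implies the first inequality for \(j-1\), because
\(f_{j-1}\prec f_j\) and \(D_j\geq D_{j-1}^{45}\). So \eqref{eq:regions}
follows by downward induction. In particular, \(\pi_{f_j}(W_j)\) is thin, and
(G3) shows that \(G[W_j]\) is bipartite for \(y<j\leq k\).

We now construct proper colorings \(\varphi_j:W_j\to\{1,2,3\}\) that use color
\(3\) only on \(Z_j\). Let \(\varphi_k\) be a proper coloring with colors \(1\)
and \(2\). Given \(\varphi_{j+1}\), where \(y<j<k\), put \(H=G[W_j]\) and
\(Z=Z_{j+1}\cap V(G_j)\). Every vertex within distance three of \(Z\) in \(H\)
belongs to \(W_{j+1}\cap V(G_j)\), which is a subset of \(Z_j\).
Lemma~\ref{lem:glue}, applied to the restriction of \(\varphi_{j+1}\), gives the
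required coloring \(\varphi_j\), and it agrees with \(\varphi_{j+1}\) on \(Z\).

Thus a vertex of \(Z_{j+1}\) that lies in \(G_j\) also lies in \(Z_j\) and keeps
its color. The restrictions \(\varphi_j|_{Z_j}\) therefore agree wherever they
overlap, and they define a single map \(\varphi\) on \(\bigcup_jZ_j\). Every
edge of \(G[B\setminus B_0]\) has its later end in \(B_j\) for some \(j>y\).
Both of its ends then lie in \(Z_j\), so they have different colors under
\(\varphi\). All neighbors of \(B_0\) in \(B\) lie in
\(W_{k+1}\subseteq Z_k\) and have color \(1\) or \(2\), so we can give the
independent set \(B_0\) color \(3\). Any vertex of \(B\) still uncolored is
isolated in \(G[B]\). Hence \(\chi_G(B)\leq3\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Reversing all arcs preserves \(\chi\) and \(\omega\) and exchanges the two sides
of each complete pair. We may therefore assume that \(a\leq b\). Clearly (i)
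implies (ii). If (iii) fails, then \(a\geq3\) and \(b\geq4\), so (ii) fails by
Theorem~\ref{thm:negative}. Suppose that (iii) holds. If \(a\leq2\), then (i)
follows from Theorem~\ref{thm:NSS}(i) with \(H\) the cyclic triangle. If
\(a=b=3\), it follows from Theorem~\ref{thm:positive} with \(c=3\).
\end{proof}

\section{Anticomplete pairs in graphs of large girth}
\label{sec:graphs}

We keep the numbers \(d_e\) of Section~\ref{sec:lifts} and choose the edges at
random. The counterexample of Liu and Meng~\cite{LiuMeng} is also probabilistic.
Random multipartite graphs with widely separated parameters were used earlier by
Pyber, R\"odl, and Szemer\'edi~\cite{PRS} and, for coloring, by Janzer, Steiner,
and Sudakov~\cite{JSS}. The deletion of short cycles is due to
Erd\H{o}s~\cite{Erdos}.

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
Take layers \(V_1,\ldots,V_k\) of size \(n\), and include each possible edge of
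type \(e\) independently with probability \(d_e/n\). We claim that the following
properties hold with probability tending to one as \(n\to\infty\).
\begin{enumerate}[label=(R\arabic*)]
\item Any sets \(X\subseteq V_i\) and \(Y\subseteq V_j\), with \(i<j\), of
density at least \(d_{ij}^{-1/3}\) are joined by an edge.
\item Every thin set induces a three-colorable graph.
\end{enumerate}
For a fixed type, (R1) fails with probability at most
\(4^n\exp(-d_{ij}^{1/3}n)\), which tends to zero.

For (R2), let \(S\) be a thin set of size \(s\geq1\), and put \(\sigma=s/n\).
For a type \(e=(i,j)\), let \(\mu\) be the smaller of the densities of
\(S\cap V_i\) and \(S\cap V_j\). The expected number of edges of type \(e\) in
\(S\) is at most
\[
d_e\mu s=d_e\mu^{1/4}\mu^{3/4}s\leq K^{-1/4}\sigma^{3/4}s.
\]
With \(\eta=k^2K^{-1/4}\), the expected total number \(\lambda\) of edges in
\(S\) is thus at most \(\eta\sigma^{3/4}s/2\). Since \(\sigma\leq k\) and
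\(K>k^{30}\), we have \(\eta\sigma^{3/4}\leq1\). The probability that \(S\)
spans at least \(t=\lceil3s/2\rceil\) edges is at most
\[
\frac{\lambda^t}{t!}\leq\Bigl(\frac{3\lambda}{t}\Bigr)^t
\leq\bigl(\eta\sigma^{3/4}\bigr)^{3s/2}.
\]
There are at most \((3k/\sigma)^s\) sets of size \(s\). Hence the probability
that some nonempty thin set induces average degree at least three is at most
\[
\sum_{s=1}^{kn}\Bigl(3k\eta^{3/2}(s/n)^{1/8}\Bigr)^s.
\]
The term indexed by \(s\) is at most \(2^{-s}\), and it tends to zero for fixed
\(s\). So the sum tends to zero. Subsets of thin sets are thin. Therefore, with
probability tending to one, every thin set induces a two-degenerate graph, which
proves (R2).

Delete every vertex that is incident with more than \(d_e^2\) edges of some type
\(e\), and one vertex from every cycle of length less than \(g\). By Markov's
inequality, the expected number of vertices of the first kind is at most
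\(k^2n/K\leq n/8\). The expected number of short cycles is bounded independently
of \(n\). So, for some \(n\geq2d_{1k}^5\), there is an outcome satisfying (R1)
and (R2) in which at most \(n/2\) vertices are deleted. Let \(G\) be the
remaining graph. We continue to measure densities relative to \(n\), so (R1) and
(R2) hold in \(G\).

The graph \(G\) has girth at least \(g\) and is \(k\)-partite. In any assignment
of \(k-1\) colors, some color has density at least \(1/(2k)\) in two layers, and
by (R1) it contains an edge. Hence \(\chi(G)=k\).

Let \(\chi_G(A)\geq5\). We show that there are \(h<i<j\) with
\begin{equation}
\label{eq:triple}
|A\cap V_h|\geq d_{hi}^{-5}n
\qquad\text{and}\qquad
|A\cap V_j|\geq d_{ij}^{-5}n.
\end{equation}
Let \(A'\) consist of the vertices of \(A\) that have a neighbor in \(A\) in a
later layer. The set \(A\setminus A'\) is independent, so \(\chi_G(A')\geq4\).
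By (R2), some type \((h,i)\) is thick for \(A'\), and this gives the first
inequality. For some \(j>i\), at least \(d_{hi}^{-5}n/k\) vertices of
\(A'\cap V_i\) have a neighbor in \(A\cap V_j\). The degree bound and
\eqref{eq:gap} then give
\[
|A\cap V_j|\geq\frac{d_{hi}^{-5}n}{k\,d_{ij}^2}\geq d_{ij}^{-5}n.
\]

Now let \(A,B\) be disjoint sets with \(\chi_G(A),\chi_G(B)\geq5\). Choose
triples \(h<i<j\) for \(A\) and \(h'<i'<j'\) for \(B\) as in
\eqref{eq:triple}. By symmetry, assume that \(i'\leq i\). The type \((h',j)\)
is larger than both \((h',i')\) and \((i,j)\). By \eqref{eq:gap} and (R1), an
edge joins \(B\cap V_{h'}\) to \(A\cap V_j\). So \(A\) and \(B\) are not
anticomplete.

For the last assertion, order \(G\) by layers and let \(T\) be the corresponding
tournament. Suppose that \(A\to B\) with \(\chi(A),\chi(B)\geq4\). By
\eqref{eq:backedge} and (R2), there are thick types \((i,j)\) for \(A\) and
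\((i',j')\) for \(B\). If \(i'<j\), then every vertex of \(A\cap V_j\) is
adjacent in \(G\) to every vertex of \(B\cap V_{i'}\). Both sets have at least
two vertices, so this contradicts the girth. Hence \(i<j\leq i'<j'\), and
\((i,j')\) is larger than both thick types. By \eqref{eq:gap} and (R1), an edge
joins \(A\cap V_i\) to \(B\cap V_{j'}\). This edge is an arc from \(B\) to
\(A\), a contradiction.
\end{proof}

\end{document}
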